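\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of strong convergence rates for\\
nonlinearity-truncated Euler-type approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker and Jentzen proved an abstract theorem on strong convergence rates for
nonlinearity-truncated approximations of stochastic evolution equations with
additive noise. We give a short, self-contained proof of the full theorem. It
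uses neither regularity theory for the exact solution nor fractional powers of
the generator, and it shows that the semigroup need not be analytic. The
stability estimate is checked on step functions only, and the required temporal
regularity is read off from the consistency hypothesis. We also give a direct
derivation of the application to stochastic Ginzburg-Landau equations with
space-time white noise, including the endpoint rate $1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns explicit time discretizations of stochastic evolution
equations whose drift grows faster than linearly. For such equations the
moments of the Euler approximations may diverge; see Hutzenthaler et
al.~\cite{HJK11}. Convergence can be restored by taming or truncating the drift;
see Hutzenthaler et al.~\cite{HJK12} in finite dimensions and Gy\"ongy et
al.~\cite{GSS} and Jentzen \& Pu\v{s}nik~\cite{JP} for trace class noise in
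infinite dimensions. Becker \& Jentzen~\cite{BJ} obtained strong rates for
space-time white noise. Their main result, Theorem~5.3 in~\cite{BJ}, is an
abstract theorem which covers a class of equations and schemes. (We use the
numbering of the arXiv version.) Later work includes Becker et al.~\cite{BGJK}
and Wang~\cite{W} on explicit fully discrete schemes, Br\'ehier et
al.~\cite{BCH} on splitting schemes, Liu \& Qiao~\cite{LQ} on a drift-implicit
scheme, and Klioba~\cite{Kl} on tamed schemes for contraction semigroups without
smoothing. These articles treat other schemes or other hypotheses, and we know
of no proof of the abstract theorem besides the original one. Our purpose is to
give a simpler proof of it (see Theorem~\ref{thm:main} below).

The model case is the equation
\begin{equation}\label{eq:GL}
  dX_t=[AX_t+F(X_t)]\,dt+dW_t,\qquad X_0=\xi\in D(A),\qquad t\in[0,T],
\end{equation}
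on $H=L^2(0,1)$. Here $A$ is the Dirichlet Laplacian, $W$ is a cylindrical
Wiener process, and $F$ is composition with a polynomial of odd degree $n$ with
negative leading coefficient. Let $V=L^{2n^2}(0,1)$, $\chi\in(0,\frac1{2n}]$,
and $h=T/M$, and let $R$ be either $e^{hA}$ or $(I-hA)^{-1}$. On the grid, the
two schemes of~\cite{BJ} are given by $Y_0=\xi$ and
\[
  Y_{(k+1)h}=R\big[Y_{kh}+h\,\one_{\{\|Y_{kh}\|_V\le h^{-\chi}\}}F(Y_{kh})
  +W_{(k+1)h}-W_{kh}\big].
\]
Becker \& Jentzen deduce from their theorem that both schemes converge strongly
with every rate below $1/4$. Corollary~\ref{cor:GL} below recovers this and
includes the endpoint: for each $p\ge1$ there is a constant $C$ such that
\[
  \sup\nolimits_{t\in[0,T]}\big(\E\|X_t-Y_t\|_H^p\big)^{1/p}\le CM^{-1/4}
  \qquad\text{for all }M\in\N .
\]
The rate $1/4$ was known for the exponential scheme when $F=0$, with a matching
lower bound~\cite{BGJK}, and for the schemes in~\cite{BCH,LQ}.

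We keep the outline of the argument in~\cite{BJ}, which builds on~\cite{JP}: one
subtracts the noise, iterates a one-step Lyapunov inequality, and uses
monotonicity to compare $X$ with an auxiliary process $Z$ in which the numerical
drift is propagated by the exact semigroup. In~\cite{BJ} this takes sixteen
preparatory results, and the longest of them concern parabolic regularity.
Three observations reduce it to three short lemmas and a proposition.
\begin{enumerate}
\item \emph{The exact solution need not be differentiated.} The monotonicity
hypothesis concerns the sum $A+F$ and applies only to differences in $D(A)$.
For this reason~\cite{BJ} first proves that the drift parts of $X$ and $Z$ are
classical solutions (Lemma~3.1, Corollary~3.2, and Lemma~3.3 there). We instead
state the stability estimate for an \emph{arbitrary} forcing term, unrelated to
$X$. In that form it passes to uniform limits, so it suffices to check it for
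step functions (Lemma~\ref{lem:stab}).
\item \emph{Consistency already contains temporal regularity.} The discrete
propagator is constant on each cell of the grid, and it is assumed to be close
to the semigroup for every terminal time. Two nearby values of the semigroup
can therefore be compared with one and the same value of the propagator
(Lemma~\ref{lem:time}). This replaces the estimates with fractional powers in
Lemmas~3.4 and~4.3 of~\cite{BJ}.
\item \emph{It pays to drive $Z$ by the truncated drift.} Then $Y-Z$ consists
only of the errors of the propagator and of the noise. The moment bound for $Y$
needs no separate bootstrap (Lemma~\ref{lem:apriori}), the truncation error is
estimated once, and a single moment exponent serves for all a priori bounds.
\end{enumerate}
As a result, three hypotheses of~\cite{BJ} are not needed: analyticity of the
semigroup, the H\"older-type condition on the paths of the noise, and the
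pointwise smoothing bound for the discrete propagator.

The first two observations adapt classical ideas. Lemma~\ref{lem:stab} is a
version of the $L^1$-stability inequality for dissipative evolution equations,
and extending such inequalities by density in the forcing term is standard in
that theory (cf.\ Chapter~III in Br\'ezis~\cite{Br}). Bounds on the error by a
residual appear for the stochastic Allen-Cahn equation in Bl\"omker \&
Kamrani~\cite{BK}. Lemma~\ref{lem:time} uses the overlapping partitions familiar
from inverse theorems for piecewise polynomial approximation (cf.\ Chapter~12 in
DeVore \& Lorentz~\cite{DL}).

Section~\ref{sec:apriori} fixes the setting and proves the moment bounds.
Section~\ref{sec:path} contains the pathwise stability estimate and
Section~\ref{sec:strong} the strong error estimate. Section~\ref{sec:main}
deduces the theorem of Becker \& Jentzen with its original exponents.
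Section~\ref{sec:ex}, which is not needed for that theorem, treats
equation~\eqref{eq:GL}.

\subsection{Notation}
Given $T>0$ and $M\in\N$, we put $h=T/M$ and call $0,h,\dots,Mh$ the grid
points. The largest grid point not exceeding $t\in[0,T]$ is $\fl t$. For a random
variable $\xi$ in a separable Banach space $E$ we write
$\|\xi\|_{r,E}=(\E\|\xi\|_E^r)^{1/r}$. The relation $a\lesssim b$ means that
$a\le Cb$ with a finite constant $C$ which depends only on the fixed data, and in
particular not on $M$ or on the time variables. Since $h\le T$, we have
$h^\beta\lesssim h^\alpha$ whenever $\beta\ge\alpha$.

\section{A priori bounds}\label{sec:apriori}

\subsection{Setting}\label{sec:setting}
Fix $T,c,\phi,\varphi,\chi\in(0,\infty)$. Let $V$ be a separable real Banach
space, continuously embedded in a separable real Hilbert space $H$. Let $A$
generate a strongly continuous semigroup on $H$ such that $e^{tA}\in L(H,V)$ for
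$t>0$ and $\int_0^T\|e^{tA}\|_{L(H,V)}\,dt<\infty$. Let $F\colon V\to H$ and the
Borel functions $\Phi,\Psi\colon V\to[0,\infty)$ satisfy, for all $u,v\in V$,
\begin{gather}
  \|F(u+v)\|_H\le c\,\big(1+\Phi(u)^\phi+\Phi(v)^\phi\big),\label{eq:growth}\\
  \|F(u)-F(v)\|_H^2\le c\,\|u-v\|_V^2\,
     \big(1+\|u\|_V^\varphi+\|v\|_V^\varphi\big),\label{eq:lip}\\
  \langle u-v,A(u-v)+F(u)-F(v)\rangle_H\le c\,\|u-v\|_H^2
     \quad\text{if }u-v\in D(A).\label{eq:mono}
\end{gather}
For each $M\in\N$, each grid point $s$, and each $t\in(s,T]$ let
$S_{s,t}=S^M_{s,t}\in L(H,V)$. We require that $S_{r,t}=S_{s,t}S_{r,s}$ whenever
$r<s<t$ and $r,s$ are grid points, and that
\begin{equation}\label{eq:lyap}
  \Phi\Big(S_{s,t}\big[u+(t-s)\one_{\{\|u+v\|_V\le h^{-\chi}\}}F(u+v)\big]\Big)
  \le e^{c(t-s)}\big[\Phi(u)+(t-s)\Psi(v)\big]
\end{equation}
for all $u,v\in V$, all grid points $s<T$, and all $t\in(s,s+h]$.

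A \emph{step function} is a finite sum of functions $\one_{[a,T]}v$ with
$a\in[0,T]$ and $v\in H$. Let $\Reg$ be the space of uniform limits of step
functions, with the supremum norm. It contains $C([0,T],H)$. For $f\in\Reg$ put
$(\K f)_t=\int_0^te^{(t-s)A}f_s\,ds$. The function
\begin{equation}\label{eq:step}
  t\mapsto\big(\K(\one_{[a,T]}v)\big)_t=\int_0^{(t-a)^+}e^{sA}v\,ds
\end{equation}
is continuous in $V$. As $\|e^{tA}\|_{L(H,V)}$ is integrable, it follows that $\K$
is a bounded linear operator from $\Reg$ to $C([0,T],V)$.

Let $X,O$ be $V$-valued stochastic processes on $[0,T]$ with continuous paths,
and for $M\in\N$ let $Y=Y^M$ and $O^M$ be $V$-valued stochastic processes. Put
\[
  G_s=\one_{\{\|Y_{\fl s}\|_V\le h^{-\chi}\}}F(Y_{\fl s})
  \qquad\text{and}\qquad Z=\K G+O .
\]
We assume that for each $M$ and each $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:XY}
  X_t=(\K F(X))_t+O_t,\qquad Y_t=\int_0^tS_{\fl s,t}\,G_s\,ds+O^M_t .
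\end{equation}

Finally, we call $(p,q,\alpha)\in[1,\infty)^2\times[0,\infty)$ \emph{admissible} if
\begin{gather}
  q\ge\max\{2p,\ \varphi p,\ (1+\alpha/\chi)p,\ 1/\phi\},\label{eq:A0}\\
  \int_0^h\|e^{sA}\|_{L(H,V)}\,ds
   +\int_0^t\|e^{(t-s)A}-S_{\fl s,t}\|_{L(H,V)}\,ds\lesssim h^\alpha,\label{eq:A1}\\
  \|\Phi(O^M_t)+\Psi(O^M_t)\|_{q\phi,\R}+\|O_t\|_{q,V}\lesssim1,\label{eq:A2}\\
  \|O_t-O^M_t\|_{q,V}+\int_0^T\|O_s-O_{\fl s}\|_{2p,V}\,ds
   \lesssim h^\alpha.\label{eq:A3}
\end{gather}

\subsection{Moment bounds for the approximation and the auxiliary process}

\begin{lemma}\label{lem:apriori}
In the setting of Section~\ref{sec:setting}, let $(p,q,\alpha)$ be admissible. Then
\[
  \|F(Y_t)\|_{q,H}+\|G_t\|_{q,H}+\|Z_t\|_{q,V}+\|Y_t\|_{q,V}\lesssim1
  \qquad\text{and}\qquad \|Z_t-Y_t\|_{q,V}\lesssim h^\alpha .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
We begin with the Lyapunov iteration of~\cite{BJ}. Put
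$U_t=\int_0^tS_{\fl s,t}G_s\,ds$, so that $Y_t=U_t+O^M_t$ almost surely. For a grid
point $s<T$ and $t\in(s,s+h]$ we have $U_t=S_{s,t}[U_s+(t-s)G_s]$.
Hence~\eqref{eq:lyap} gives
$\Phi(U_t)\le e^{c(t-s)}[\Phi(U_s)+(t-s)\Psi(O^M_s)]$ almost surely. By induction,
for each $t\in[0,T]$, almost surely,
\[
  \Phi(U_t)\le e^{cT}\Big[\Phi(0)+h\sum_{k=0}^{M-1}\Psi(O^M_{kh})\Big].
\]
Since $q\phi\ge1$, \eqref{eq:A2} yields $\|\Phi(U_t)\|_{q\phi,\R}\lesssim1$.
Now~\eqref{eq:growth} and~\eqref{eq:A2} bound $\|F(Y_t)\|_{q,H}$, and therefore
also $\|G_t\|_{q,H}$ and $\|Z_t\|_{q,V}$. Moreover,
\[
  Z_t-Y_t=\int_0^t\big(e^{(t-s)A}-S_{\fl s,t}\big)G_s\,ds+O_t-O^M_t
\]
almost surely. So \eqref{eq:A1} and~\eqref{eq:A3} give
$\|Z_t-Y_t\|_{q,V}\lesssim h^\alpha$, which also bounds $\|Y_t\|_{q,V}$.
\end{proof}

\section{Pathwise error estimates}\label{sec:path}

In the next lemma $x$ is not assumed to solve any equation. We may therefore
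approximate $f$ while keeping $x$ fixed.

\begin{lemma}[Stability]\label{lem:stab}
In the setting of Section~\ref{sec:setting}, let $x\in C([0,T],V)$, $f\in\Reg$, and
$w=\K f$. Then
\[
  \sup_{t\in[0,T]}\|w_t\|_H\le e^{cT}\int_0^T\|f_s-F(x_s)+F(x_s-w_s)\|_H\,ds .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Both sides depend continuously on $f\in\Reg$, because $\K\colon\Reg\to C([0,T],V)$
is bounded and $F$ is Lipschitz on bounded sets. So we may assume that $f$ is a
step function. For every strongly continuous semigroup and every $v\in H$, the
integral $\int_0^te^{sA}v\,ds$ lies in $D(A)$, and $A$ maps it to $e^{tA}v-v$
(Theorem~1.2.4 in Pazy~\cite{P}). In view of~\eqref{eq:step}, $w$ thus takes values
in $D(A)$, is continuous and piecewise $C^1$ in $H$, and satisfies $w'=Aw+f$
outside a finite set. With $r=f-F(x)+F(x-w)$, condition~\eqref{eq:mono} gives
\[
  \langle w,w'\rangle_H
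  =\langle w,Aw+F(x)-F(x-w)\rangle_H+\langle w,r\rangle_H
  \le c\|w\|_H^2+\|w\|_H\|r\|_H .
\]
For $\varepsilon>0$ the function $y=(\varepsilon^2+\|w\|_H^2)^{1/2}$ therefore
satisfies $y'\le cy+\|r\|_H$ and $y_0=\varepsilon$. Hence
$y_t\le e^{cT}(\varepsilon+\int_0^T\|r_s\|_H\,ds)$. Now let $\varepsilon\to0$.
\end{proof}

\section{Strong error estimates}\label{sec:strong}

\subsection{Temporal regularity from consistency}

\begin{lemma}\label{lem:time}
In the setting of Section~\ref{sec:setting}, let $(p,q,\alpha)$ be admissible. Then
$\|(\K G)_t-(\K G)_s\|_{q,V}\lesssim h^\alpha$ for all $s,t\in[0,T]$ with
$0\le t-s\le h$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
After splitting $[s,t]$ at its midpoint we may assume that $\delta=t-s\le h/2$.
For $r\in[0,T]$ put $D_r(u)=\|e^{(r-u)A}-S_{\fl u,r}\|_{L(H,V)}$ if $0\le u<r$ and
$D_r(u)=0$ otherwise. By~\eqref{eq:A1}, $\int_\R D_r(u)\,du\lesssim h^\alpha$. For
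every $u\in[0,s)$,
\begin{equation}\label{eq:overlap}
  \|e^{(t-u)A}-e^{(s-u)A}\|_{L(H,V)}
  \le D_t(u)+D_t(u+\delta)+D_s(u-\delta)+D_s(u).
\end{equation}
Indeed, if $u-\fl u<h/2$, then $\fl{u+\delta}=\fl u$. Since $s-u=t-(u+\delta)$, the
first two terms on the right are then the distances of the two operators from
$S_{\fl u,t}$. Otherwise $\fl{u-\delta}=\fl u$. Since $t-u=s-(u-\delta)$, the last
two terms are then their distances from $S_{\fl u,s}$. Lemma~\ref{lem:apriori},
\eqref{eq:overlap}, and~\eqref{eq:A1} now give
\[
  \|(\K G)_t-(\K G)_s\|_{q,V}\lesssim
  \int_0^s\|e^{(t-u)A}-e^{(s-u)A}\|_{L(H,V)}\,du
  +\int_0^\delta\|e^{uA}\|_{L(H,V)}\,du\lesssim h^\alpha.\qedhere
\]
\end{proof}

\subsection{The error of the numerical approximation}

\begin{proposition}\label{prop:err}
In the setting of Section~\ref{sec:setting}, let $(p,q,\alpha)$ be admissible. Then
$\|Y_t\|_{q,V}+\|X_t\|_{p,H}\lesssim1$ and $\|X_t-Y_t\|_{p,H}\lesssim h^\alpha$.
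\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:err}]
Both sides of the equation for $X$ in~\eqref{eq:XY} are continuous in $t$. So,
almost surely, $X-Z=\K(F(X)-G)$ on all of $[0,T]$. We apply Lemma~\ref{lem:stab}
pathwise with $x=X$ and $f=F(X)-G$, for which $x-w=Z$. The process $F(Z)-G$ has
right-continuous paths and is thus jointly measurable. Minkowski's inequality
gives
\begin{equation}\label{eq:res}
  \|X_t-Z_t\|_{p,H}\le e^{cT}\int_0^T\|F(Z_s)-G_s\|_{p,H}\,ds .
\end{equation}
Fix $s$ and write $y=Y_{\fl s}$. We have $G_s=F(y)$ unless
$h\|y\|_V^{1/\chi}>1$. Hence, by~\eqref{eq:lip},
\[
  \|F(Z_s)-G_s\|_H\le\sqrt c\,\|Z_s-y\|_V
  \big(1+\|Z_s\|_V^{\varphi/2}+\|y\|_V^{\varphi/2}\big)
  +h^\alpha\|y\|_V^{\alpha/\chi}\|F(y)\|_H .
\]
By Lemma~\ref{lem:apriori}, the bracket is bounded in $L^{2p}$ because
$q\ge\varphi p$, and $\|y\|_V^{\alpha/\chi}\|F(y)\|_H$ is bounded in $L^p$ because
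$q\ge(1+\alpha/\chi)p$. Furthermore,
\[
  Z_s-y=\big[(\K G)_s-(\K G)_{\fl s}\big]+\big[Z_{\fl s}-Y_{\fl s}\big]
  +\big[O_s-O_{\fl s}\big].
\]
As $q\ge2p$, the Cauchy-Schwarz inequality and Lemmas~\ref{lem:time}
and~\ref{lem:apriori} yield
\[
  \|F(Z_s)-G_s\|_{p,H}\lesssim\|Z_s-y\|_{2p,V}+h^\alpha
  \lesssim\|O_s-O_{\fl s}\|_{2p,V}+h^\alpha .
\]
From \eqref{eq:res} and~\eqref{eq:A3} we get $\|X_t-Z_t\|_{p,H}\lesssim h^\alpha$.
All assertions now follow from Lemma~\ref{lem:apriori} and the embedding
$V\subseteq H$.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{The setting of Becker and Jentzen}
The hypotheses of Theorem~5.3 in~\cite{BJ} imply those of Theorem~\ref{thm:main}
below, and the conclusions are the same. Our $Y^M$ and $O^M$ are called
$\mathcal X^M$ and $\mathcal O^M$ there. Only two requirements of
Section~\ref{sec:setting} do not appear literally in Section~5.1 of~\cite{BJ}.
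The first is the integrability of $\|e^{tA}\|_{L(H,V)}$. It follows
from~\eqref{eq:B1}, which is also assumed in~\cite{BJ}. The second
is~\eqref{eq:lip}, which is imposed there only for $u-v\in D(A)$. It extends to
all $u,v\in V$, because in~\cite{BJ} $F$ is continuous and $D(A)$ is dense in $V$.

\subsection{The convergence theorem}

\begin{theorem}[Becker \& Jentzen]\label{thm:main}
In the setting of Section~\ref{sec:setting}, let $\vartheta\in(0,\infty)$,
$\theta\in(0,\frac12)$, $\rho\in[0,1)$, $\varrho\in[0,1-\rho)$, and let $p$ be a
real number with
\[
  p\ge\max\Big\{2,\ \tfrac1\varphi,\ \tfrac1{2\phi}
  \min\big\{1,\tfrac2\varphi,\tfrac1{2\vartheta},\tfrac1{\vartheta\varphi}\big\}\Big\}.
\]
Put $q=p\max\{2,\varphi,4\vartheta,2\vartheta\varphi\}$ and
$\bar q=2p\max\{2,\varphi,2\vartheta,\vartheta\varphi\}$. Suppose that
\begin{gather}
  \sup_{M\in\N}\sup_{t\in(0,T]}\Big[t^\rho\|e^{tA}\|_{L(H,V)}
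   +M^\varrho\int_0^t\|e^{(t-s)A}-S^M_{\fl s,t}\|_{L(H,V)}\,ds\Big]<\infty,
   \label{eq:B1}\\
  \sup_{M\in\N}\sup_{t\in[0,T]}\Big[\|\Phi(O^M_t)+\Psi(O^M_t)\|_{\bar q\phi,\R}
   +(M\fl t)^\theta\|O_t-O_{\fl t}\|_{2p,V}\Big]<\infty,\label{eq:B2}\\
  \sup_{M\in\N}\sup_{t\in[0,T]}\Big[\|O_t\|_{q,V}
   +M^\theta\|O_t-O^M_t\|_{q,V}\Big]<\infty.\label{eq:B3}
\end{gather}
Then
\[
  \sup_{M\in\N}\sup_{t\in[0,T]}\Big[\|Y^M_t\|_{q,V}+\|X_t\|_{p,H}
  +M^{\min\{\vartheta\chi,\varrho,\theta\}}\|X_t-Y^M_t\|_{p,H}\Big]<\infty .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\min\{\vartheta\chi,\varrho,\theta\}$. By Proposition~\ref{prop:err} it
suffices to check that $(p,q,\alpha)$ is admissible. The third lower bound on $p$
says exactly that $q\phi\ge1$, and
$1+\alpha/\chi\le1+\vartheta\le\max\{2,4\vartheta\}$. This gives~\eqref{eq:A0}.
Condition~\eqref{eq:A1} follows from~\eqref{eq:B1}, since
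$\alpha\le\varrho<1-\rho$. Condition~\eqref{eq:A2} follows from~\eqref{eq:B2}
and~\eqref{eq:B3}, since $\bar q\ge q$. Finally, $\fl s\ge s/2$ for $s\ge h$, so
\eqref{eq:B2} and~\eqref{eq:B3} give
\[
  \int_0^T\|O_s-O_{\fl s}\|_{2p,V}\,ds
  \lesssim h+h^\theta\int_h^Ts^{-\theta}\,ds\lesssim h^\alpha .
\]
Together with~\eqref{eq:B3} this proves~\eqref{eq:A3}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Setting}\label{sec:exsetting}
Let $T,\nu>0$, let $P$ be a real polynomial of odd degree $n$ with negative
leading coefficient, and let $\chi\in(0,\frac1{2n}]$. Put $H=L^2(0,1)$,
$V=L^{2n^2}(0,1)$, and $F(v)=P\circ v$. Let $A$ be $\nu$ times the Dirichlet
Laplacian. Thus $Ae_k=-\lambda_ke_k$ with $e_k(x)=\sqrt2\sin(k\pi x)$ and
$\lambda_k=\nu\pi^2k^2$. For grid points $s$ and $t\in[s,T]$ we consider two cases:
\begin{align*}
  \text{(exponential)}\quad&S_{s,t}=e^{(t-s)A},&V_0&=V;\\
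  \text{(linear-implicit)}\quad&S_{s,t}=(I-(t-\fl t)A)^{-1}(I-hA)^{-(\fl t-s)/h},
    &V_0&=D((-A)^{3/4}).
\end{align*}
In both cases $S_{r,t}=S_{s,t}S_{r,s}$ for grid points $r<s$ and $t>s$. Let $W$ be
an $I$-cylindrical Wiener process on $H$, let $\xi$ be a $V_0$-valued random
variable, and put
\[
  O_t=e^{tA}\xi+\int_0^te^{(t-s)A}\,dW_s,\qquad
  O^M_t=S_{0,t}\xi+\int_0^tS_{\fl s,t}\,dW_s .
\]
Let $X$ and $Y=Y^M$ be $V$-valued processes which satisfy~\eqref{eq:XY}, where $X$
has continuous paths. Besides Kolmogorov's continuity criterion we use one
classical fact: $(e^{tA})_{t\ge0}$ is a strongly continuous contraction semigroup
on $L^r(0,1)$ for $2\le r<\infty$. Consequently, the operators $(I-tA)^{-1}$ are
contractions on these spaces as well.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:F}
In the setting of Section~\ref{sec:exsetting}, conditions
\eqref{eq:growth}--\eqref{eq:lyap} hold for all sufficiently large $c$, with
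$\phi=\frac12$, $\varphi=\max\{1,2n-2\}$, $\Phi(u)=\|u\|_{L^{2n}}^{2n}$, and
$\Psi(v)=c\,(1+\|v\|_V^{3n-1})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
We have $|P(x)|\lesssim1+|x|^n$ and
$|P(x)-P(y)|\lesssim|x-y|(1+|x|^{n-1}+|y|^{n-1})$. With H\"older's inequality this
gives \eqref{eq:growth} and~\eqref{eq:lip}. Condition~\eqref{eq:mono} holds because
$A\le0$ and $P'$ is bounded above.

In~\eqref{eq:lyap} the operator $S_{s,t}$ does not increase $\Phi$. It therefore
suffices to bound $\Phi(u+\tau b)$ for $b=F(u+v)$, $0<\tau\le h$, and
$\|u+v\|_V\le h^{-\chi}$. For $2\le l\le2n$ we have, pointwise,
\[
  |u|^{2n-l}|\tau b|^l\le\tau\,T^{l/2-1}|u|^{2n-l}|\sqrt\tau\,b|^l
  \lesssim\tau\,(u^{2n}+h^nb^{2n}).
\]
The binomial theorem thus gives, with a constant $C$,
\begin{equation}\label{eq:binom}
  (u+\tau b)^{2n}\le u^{2n}+2n\tau\,u^{2n-1}b+C\tau\,(u^{2n}+h^nb^{2n}).
\end{equation}
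Choose $x_0>0$ such that $xP(x)\le0$ for $|x|\ge x_0$. Where $|u|>x_0+|v|$, the
numbers $u$ and $u+v$ have the same sign and $|u+v|>x_0$, so $u^{2n-1}b\le0$.
Elsewhere $|u^{2n-1}b|\lesssim1+|v|^{3n-1}$. Finally,
$h^n\int_0^1b^{2n}\lesssim h^n(1+h^{-2n^2\chi})\lesssim1$. Integrating
\eqref{eq:binom} and using $3n-1\le2n^2$, we obtain~\eqref{eq:lyap}.
\end{proof}

We write $\|\cdot\|_\HS$ for the Hilbert-Schmidt norm on $H$ and put
$\kappa_\delta(r)=r^{-1/4}\min\{1,\delta/r\}$.

\begin{lemma}\label{lem:HS}
In the setting of Section~\ref{sec:exsetting} we have, for $r>0$, $\delta\ge0$, and
$0\le s<t\le T$,
\begin{align}
  \|e^{rA}\|_\HS&\lesssim r^{-1/4},&
  \|e^{(r+\delta)A}-e^{rA}\|_\HS&\lesssim\kappa_\delta(r),\label{eq:HS1}\\
  \|e^{(t-s)A}-S_{\fl s,t}\|_\HS&\lesssim\kappa_h(t-s),&
  \|(e^{tA}-S_{0,t})(-A)^{-3/4}\|_\HS&\lesssim h^{1/4}.\label{eq:HS2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:HS}]
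Comparison with an integral gives $\sum_k(1+\lambda_kr)^{-2}\lesssim r^{-1/2}$.
Uniformly in $\lambda>0$ we have $e^{-\lambda r}\le(1+\lambda r)^{-1}$ and
$e^{-\lambda r}(1-e^{-\lambda\delta})\lesssim(1+\lambda r)^{-1}\min\{1,\delta/r\}$.
This proves~\eqref{eq:HS1}, and also~\eqref{eq:HS2} in the exponential case.

In the linear-implicit case put $\tau=t-\fl s$. The eigenvalue of $S_{\fl s,t}$
which corresponds to $\lambda=\lambda_k$ is $\sigma=\prod_i(1+\lambda h_i)^{-1}$,
where $0\le h_i\le h$, $\sum_ih_i=\tau$, and all but at most one of the $h_i$ equal
$h$. Thus $\sigma\le(1+\lambda\tau)^{-1}$, and the inequality
$0\le x-\log(1+x)\le x^2$ for $x\ge0$ gives
\begin{equation}\label{eq:sigma}
  0\le\sigma-e^{-\lambda\tau}\le\sigma\min\{1,\lambda^2h\tau\}.
\end{equation}
If $\tau\ge3h$, the number $j\ge3$ of full steps satisfies $jh\ge3\tau/4$, and
Bernoulli's inequality yields
$\sigma\le(1+j\lambda h/3)^{-3}\le(1+\lambda\tau/4)^{-3}$. We use the second entry
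of the minimum in~\eqref{eq:sigma} in this case and the first entry if $\tau<3h$.
The result is
$\sigma-e^{-\lambda\tau}\lesssim(1+\lambda\tau)^{-1}\min\{1,h/\tau\}$. Hence
$\|S_{\fl s,t}-e^{\tau A}\|_\HS\lesssim\kappa_h(\tau)\le\kappa_h(t-s)$, and
\eqref{eq:HS1} gives the first bound in~\eqref{eq:HS2}.
Moreover, \eqref{eq:sigma} implies
$\sigma-e^{-\lambda\tau}\le\min\{1,\lambda h\}\le(\lambda h)^{1/4}$. Since
$\sum_k\lambda_k^{-1}<\infty$, the second bound follows.
\end{proof}

\subsection{Strong convergence rates for the two truncated Euler schemes}

\begin{corollary}\label{cor:GL}
In the setting of Section~\ref{sec:exsetting}, let $p,q\in[1,\infty)$ and
$\alpha\in[0,\frac14]$ satisfy $q\ge p\max\{2,2n-2,1+\alpha/\chi\}$. Suppose that
$\|\xi\|_{m,V_0}<\infty$ for $m=(3n-1)q/2$. Then, for both schemes,
$\|Y_t\|_{q,V}+\|X_t\|_{p,H}\lesssim1$ and $\|X_t-Y_t\|_{p,H}\lesssim h^\alpha$.
\end{corollary}

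\begin{proof}[Proof of Corollary~\ref{cor:GL}]
For deterministic operators $B$, $B_s$ which are diagonal in the basis $(e_k)$, and
for each fixed $\ell\in[1,\infty)$, we have
\begin{equation}\label{eq:diag}
  \|B\|_{L(H,V)}\le\sqrt2\,\|B\|_\HS,\qquad
  \Big\|\int_0^TB_s\,dW_s\Big\|_{\ell,V}^2\lesssim\int_0^T\|B_s\|_\HS^2\,ds .
\end{equation}
The first bound follows from $|e_k|\le\sqrt2$ and the Cauchy-Schwarz inequality.
For the second we may take $\ell\ge2n^2$. The integral equals
$\sum_k\gamma_ke_k$ with independent centered Gaussian variables $\gamma_k$ such
that $\sum_k\E\gamma_k^2=\int_0^T\|B_s\|_\HS^2\,ds$. For a finite set $J\subset\N$,
the variable $\sum_{k\in J}\gamma_ke_k(x)$ is Gaussian with variance at most
$2\sum_{k\in J}\E\gamma_k^2$. Integrating its $\ell$-th moment over $x$ shows that
the series converges in $L^\ell(\Omega\times(0,1))$ and satisfies the bound.

In particular, $V_0\subseteq V$ continuously. By scaling,
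$\int_0^\infty\kappa_\delta\lesssim\delta^{3/4}$ and
$\int_0^\infty\kappa_\delta^2\lesssim\delta^{1/2}$. Lemma~\ref{lem:HS}
and~\eqref{eq:diag} therefore show that $e^{tA}$ and $S_{s,t}$ belong to $L(H,V)$
for $t>s\ge0$ and that~\eqref{eq:A1} holds. With $N_t=O_t-e^{tA}\xi$, they also show
for every $\ell$ that
\[
  \|N_t-N_s\|_{\ell,V}\lesssim|t-s|^{1/4},\qquad
  \|O_t\|_{m,V}\lesssim1,\qquad\|O_t-O^M_t\|_{m,V}\lesssim h^{1/4}.
\]
By Kolmogorov's criterion we may take $N$, and hence $O$, to have continuous paths
in $V$. Together with Lemma~\ref{lem:F}, this places us in the setting of
Section~\ref{sec:setting}.

Condition~\eqref{eq:A0} holds by the choice of $q$. Condition~\eqref{eq:A2} holds
because $m\ge q$ and $\Phi(v)+\Psi(v)\lesssim1+\|v\|_V^{3n-1}$. For~\eqref{eq:A3} it
remains to note that
$\|(e^{sA}-e^{\fl sA})\xi\|_V\lesssim\kappa_h(s)\|\xi\|_V$. This follows from
contractivity if $0<s<h$, and from \eqref{eq:HS1}, \eqref{eq:diag}, and
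$\fl s\ge s/2$ if $s\ge h$. Thus $(p,q,\alpha)$ is admissible, and
Proposition~\ref{prop:err} applies.
\end{proof}

The choice $\alpha=\min\{\vartheta\chi,\frac14\}$ and
$q=p\max\{2,2(n-1),4\vartheta,4(n-1)\vartheta\}$ with $\vartheta>0$ yields the four
corollaries in Sections~6.3 and~6.4 of~\cite{BJ}. If all moments of $\|\xi\|_{V_0}$
are finite, one can take $\alpha=\frac14$ for every $p$.

\end{document}
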